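\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\aut}{aut}

\title{On the metric dimension of random graphs up to the connectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mitsche and Ru\'e proved that the metric dimension of $G(n,c/n)$ is asymptotically normal when $c<1$. We prove this for every $c>0$, with closed formulas for the mean and the variance and with the optimal Berry--Esseen rate. We then let the average degree grow. We find the order of the metric dimension up to and at the connectivity threshold, and the exact range in which the formula for the mean gives a law of large numbers. The normal law is shown to persist up to $np=\log n-2\log\log n-\omega(1)$.
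\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, and write $\dist$ for its distance, which is infinite between different components. A vertex $z$ \emph{separates} $u$ and $v$ if $\dist(u,z)\neq\dist(v,z)$. A set of vertices is \emph{resolving} if every two distinct vertices are separated by one of its members. The \emph{metric dimension} $\beta=\beta(G)$ is the least size of a resolving set.

The notion is due to Slater~\cite{Sla} and to Harary and Melter~\cite{HM}, who computed it for trees. A \emph{leg} at $v$ is a component of $G-v$ which is a path and is joined to $v$ by a single edge, at an end of the path. Let $\ell(v)$ be the number of legs at $v$, and call $v$ a \emph{branch vertex} if $\deg v\geq3$. Counting isolated vertices as paths, put
\[
\Lambda(G)=\#\{\text{path components of }G\}+\sum_{v:\,\deg v\geq3}(\ell(v)-1)^+ .
\]
Their result says that $\beta=\Lambda$ for trees. For other graphs there are bounds in terms of the cyclomatic number, such as those of Bousquet, Deschamps, Parreau and Pelayo~\cite{BDPP}. These lose a linear term once a sparse random graph has a giant component.

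For the random graph $G(n,p)$ we write $d=np>0$ throughout. Bollob\'as, Mitsche and Pra{\l}at~\cite{BMP} found the order of $\beta$ for $d\gg\log^5n$, and \'Odor and Thiran~\cite{OT} treated an adaptive variant. D\'{\i}az, Hartle and Moore~\cite{DHM} gave upper and lower bounds for $c\log n\leq d\leq\log^5n$, where $c>1$ is constant. At the sparse end, Mitsche and Ru\'e~\cite{MR} obtained normal limit laws for uniform trees and forests, and for $G(n,c/n)$ with $c<1$. In the last case they computed the mean to first order and showed that the variance is $\Theta(n)$, leaving its constant open. Komj\'athy and \'Odor~\cite{KO} proved laws of large numbers for further families of random trees. We know of no earlier determination of $\beta$ between the emergence of the giant component and the connectivity threshold.

This paper treats that range. For $d>0$ define
\[
\lambda=\frac{d}{\e^d-d},\qquad g=\lambda-1+\e^{-\lambda},\qquad
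a=\lambda(1+\lambda)\Big(1-\e^{-\lambda}+\frac{1-\lambda}{d}\Big),
\]
\begin{equation}\label{eq:const}
\mu(d)=g+\frac{2\lambda-\lambda^2}{2d},\qquad
\sigma^2(d)=\lambda^2+\mu(d)-2g+da^2-(a+g)^2 .
\end{equation}
Let $d_K(F)$ and $d_W(F)$ be the Kolmogorov and Wasserstein distances between the law of $(F-\E F)/\sqrt{\Var F}$ and the standard normal law. Our first result is the following.

\begin{theorem}\label{thm:fixed}
Let $c>0$ and $G\in G(n,c/n)$. Then $\sigma^2(c)>0$,
\[
\E\beta=\mu(c)n+O(1),\qquad \Var\beta=\sigma^2(c)n+O(\sqrt n),\qquad d_K(\beta)+d_W(\beta)=O(n^{-1/2}).
\]
Moreover, if $\varphi_n$ is the normal density with mean $\mu(c)n$ and variance $\sigma^2(c)n$, then $\Prob(\beta=k)=\varphi_n(k)+O(n^{-3/4})$ uniformly in $k\in\mathbb Z$. All estimates are uniform for $c$ in compact subsets of $(0,\infty)$.
\end{theorem}

The rate $n^{-1/2}$ is optimal because $\beta$ is an integer. The distance used in~\cite{MR} is at most $d_W$, so the theorem contains the limit law proved there for $c<1$. It also covers the critical window. The second result lets $d$ vary. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

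\begin{theorem}\label{thm:range}
Fix $K\geq0$ and let $G\in G(n,p)$ with $d\leq\log n+K\log\log n$.
\begin{enumerate}
\item[(i)] A.a.s.\ $\beta=\Theta(n\e^{-d}+\log n)$.
\item[(ii)] $\beta/(n\mu(d))\to1$ in probability if and only if $n\e^{-d}/\log n\to\infty$.
\item[(iii)] If $n^2p\to\infty$ and $n\e^{-d}/\log^2n\to\infty$, then $(\beta-n\mu(d))/(\sigma(d)\sqrt n)$ converges in distribution to the standard normal law.
\end{enumerate}
\end{theorem}

We do not decide whether the normal law holds when $n\e^{-d}$ tends to infinity but is $O(\log^2n)$; see Remark~\ref{rem:open}.

Both theorems rest on the fact that the formula for trees remains almost exact, even in the presence of linearly many independent cycles. Let $I$ be the number of isolated vertices and let $R=\beta-\Lambda$. Every graph has $R\geq-1$.

\begin{theorem}\label{thm:rem}
Let $G\in G(n,p)$.
\begin{enumerate}
\item[(i)] If $d$ stays in a compact subset of $(0,\infty)$, then $\E R^2=O(1)$.
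\item[(ii)] If $d\to\infty$ and $d\leq\log n$, then a.a.s.\ $R\leq n^{o(1)}$.
\item[(iii)] If $0.9\log n\leq d\leq\log n+K\log\log n$ and $x=\log n-d$, then a.a.s.\ $\Lambda=I$ and
\[
\tfrac12\log n\leq R\leq C_K(\log n+x^+\log\log n).
\]
\end{enumerate}
\end{theorem}

\medskip\noindent\textbf{Comparison of the regimes.}
The functions in~\eqref{eq:const} are analytic on $(0,\infty)$, so neither constant detects the phase transition. For $c<1$, $\mu(c)$ is the sum of the series in~\cite[Lemma 4.1]{MR}. (The closed form (1) in the arXiv version of that paper appears to be misprinted.) We have $\mu(1)\simeq0.553398$, in agreement with the limit reported there, and $\sigma^2(1)\simeq0.36802$. For denser graphs the order of $\beta$ oscillates, according to how close $n$ is to a power of $d$~\cite{BMP,DHM}. Theorem~\ref{thm:range}(i) shows that this does not happen at the connectivity threshold. The reason is that vertices of all small degrees are still present, and we can choose the degrees of the resolving vertices to suit $n$.

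\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prel} collects the probabilistic tools. Section~\ref{sec:lambda} finds the moments and the limit law of $\Lambda$. Theorem~\ref{thm:rem} is proved in Section~\ref{sec:rem}, and the other two theorems are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

Throughout, $n$ is large, logarithms are natural, and $C$ denotes constants that may change from line to line. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of a graph $H$.

\medskip\noindent\textbf{The Efron--Stein inequality.}
If $Z$ is a function of independent variables and $Z_i$ is any function of all of them but the $i$-th, then $\Var Z\leq\sum_i\E(Z-Z_i)^2$ \cite[Theorem 3.1]{BLM}. In particular, a parameter $F$ of $G\in G(n,p)$ satisfies
\begin{equation}\label{eq:ES}
\Var F\leq p\sum_e\E\big(F(G+e)-F(G-e)\big)^2,
\end{equation}
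where $e$ runs over all pairs of vertices.

\medskip\noindent\textbf{Stein's Method.}
Let $X=(X_1,\dots,X_N)$ be independent Bernoulli variables and let $X'$ be an independent copy. For $A\subseteq[N]$, let $X^A$ agree with $X'$ on $A$ and with $X$ elsewhere. For $F=F(X)$ with variance $s^2>0$ put
\[
\Delta_j^A=F(X^{A\setminus\{j\}})-F(X^{A\cup\{j\}}),\quad \Delta_j=\Delta_j^\emptyset,\quad
T_A=\sum_j\Delta_j\Delta_j^A,\quad T'_A=\sum_j\Delta_j|\Delta_j^A| .
\]
Choose $\xi$ uniformly in $[0,1]$, and let $\bA$ contain each index independently with probability $\xi$. Let $T$ and $T'$ be the averages of $\frac12T_{\bA}$ and $\frac12T'_{\bA}$ over $\bA$. Since $\Prob(\bA\setminus\{j\}=A)=\big(\binom N{|A|}(N-|A|)\big)^{-1}$ for $j\notin A$, Lemma~2.3 and Theorem~2.2 of Chatterjee~\cite{Cha} give
\begin{gather}
\operatorname{Cov}(\phi(F),F)=\frac12\sum_j\E\big[(\phi(F)-\phi(F-\Delta_j))\Delta_j^{\bA}\big]\quad\text{for every function }\phi,\label{eq:cov}\\
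d_W(F)\leq\frac{\sqrt{\Var T}}{s^2}+\frac1{2s^3}\sum_j\E|\Delta_j|^3.\label{eq:W}
\end{gather}
Kolmogorov bounds in this setting are due to Lachi\`eze-Rey and Peccati~\cite{LP}. We include a proof of the version we need, by the symmetry argument of Shao and Zhang~\cite{SZ}.

\begin{lemma}\label{lem:stein}
If $\Var T_A\leq V$ and $\Var T'_A\leq V$ for all $A$, then
\[
d_K(F)+d_W(F)\leq\frac{4\sqrt V}{s^2}+\frac1{2s^3}\sum_j\E|\Delta_j|^3.
\]
\end{lemma}

\begin{proof}
By convexity, $T$ and $T'$ have variance at most $V/4$. In view of~\eqref{eq:W}, it is enough to show that $d_K(F)\leq3\sqrt V$ when $\E F=0$ and $s=1$. By~\eqref{eq:cov}, $\E T=1$. Exchanging $X_j$ and $X_j'$ interchanges $F$ and $F-\Delta_j$, changes the sign of $\Delta_j$ and preserves $|\Delta_j^A|$. In particular $\E T'=0$.

Let $\Phi$ be the standard normal distribution function, and let $\phi$ be the bounded solution of $\phi'(w)-w\phi(w)=\mathbf 1_{w\leq z}-\Phi(z)$. By~\cite[Lemma 2.3]{CGS}, $|\phi'|\leq1$ and $\phi'=\psi_1-\psi_2$, where $\psi_1(w)=w\phi(w)$ and $\psi_2(w)=\Phi(z)-\mathbf 1_{w\leq z}$ are nondecreasing with $|\psi_i|\leq1$. By~\eqref{eq:cov},
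\[
\Prob(F\leq z)-\Phi(z)=\E[\phi'(F)(1-T)]+\frac12\sum_j\E\Big[\Delta_j^{\bA}\int_{-\Delta_j}^0(\phi'(F)-\phi'(F+t))\,dt\Big].
\]
By monotonicity and the symmetry above, the second term is in absolute value at most
\[
\sum_{i=1}^2\frac12\sum_j\E\big[|\Delta_j^{\bA}|\Delta_j(\psi_i(F)-\psi_i(F-\Delta_j))\big]=\sum_{i=1}^22\E[T'\psi_i(F)].
\]
Hence $d_K(F)\leq\E|1-T|+4\E|T'|\leq3\sqrt V$.
\end{proof}

\noindent\textbf{Properties of the $G(n,p)$ model.}
We use three known facts. If $d\to0$, then $G$ is a.a.s.\ a forest~\cite{JLR}. If $n^2p\to\infty$ and $n\e^{-d}\to\infty$, then $I$ is asymptotically normal~\cite{BKR}. If $d=\Theta(\log n)$, then a.a.s.\ the largest component has at least $n/2$ vertices and diameter at most $\log n$~\cite{JLR,CL}. We also need a counting estimate.

\begin{lemma}\label{lem:count}
For each $m$ there is $C$ such that, for $d\leq\log n$ and $h\leq\log^2n$, we have $\sum p^{e(U)}\leq(2h)^Cd^h$. The sum is over all $m$-tuples of paths in $K_n$ whose union $U$ has $h$ vertices and has a cycle in each component.
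\end{lemma}

\begin{proof}
Suppose that $e(U)=h+s$, so $s\geq0$. The graph $U$ has at most $m$ components and at most $2m$ leaves, and $\sum_v(\deg_Uv-2)=2s$. So it is a subdivision of a multigraph with $O(s+m)$ edges, and there are $(2h)^{O(s+m)}$ choices for it up to isomorphism. Its cycle space has dimension at most $s+m$, so it contains at most $h^22^{s+m}$ paths. The tuples therefore fall into at most $(2h)^{C'(s+1)}$ isomorphism types, where $C'=C'(m)$. Each type contributes at most $n^hp^{h+s}=d^hp^s$. Since $(2h)^{C'}p\leq1/2$, we may sum over $s$.
\end{proof}

\section{Slater's formula in $G(n,p)$}\label{sec:lambda}

\subsection{Enumeration}
We write $\Lambda$ as a signed count of subgraphs which are semi-induced in the sense of~\cite{BKR}. A \emph{pattern} $\alpha$ is a tree in $K_n$, with a set of \emph{closed} vertices and a weight $w(\alpha)$, of one of two kinds.
\begin{itemize}
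\item A \emph{path} on $k\geq1$ vertices, all closed. Its weight is $1$ if $k=1$, and $3-k$ otherwise.
\item A \emph{spider}: $j\geq2$ paths of positive length that share an end, the \emph{centre}, and are otherwise disjoint. All vertices but the centre are closed. Its weight is $(-1)^j$.
\end{itemize}
The pattern \emph{occurs} if the edges of $G$ that meet its closed vertices are exactly the edges of $\alpha$. Let $\mathbf 1_\alpha$ indicate this. The occurring spiders with centre $v$ correspond to the sets of at least two legs at $v$, and $\sum_{j\geq2}(-1)^j\binom\ell j=(\ell-1)^+$. A path component on $k\geq2$ vertices carries $k-2$ spiders, each of weight $1$. Therefore
\begin{equation}\label{eq:patterns}
\Lambda=\sum_\alpha w(\alpha)\mathbf 1_\alpha .
\end{equation}

For an isomorphism type $\tau$ of patterns with $v$ vertices, $k$ of them closed, put $m(\tau)=d^{v-1}\e^{-dk}/\aut(\tau)$. Let $y=d\e^{-d}$, so that $\lambda=y/(1-y)$. The sum of $m(\tau)$ over spiders with $j$ legs is $\lambda^j/j!$. Hence spiders contribute $g$ to $\sum wm$, while paths contribute
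\[
\frac1{2d}\sum_{k\geq1}(3-k)y^k=\frac{2\lambda-\lambda^2}{2d}.
\]
Now apply $y\,\partial_y=\lambda(1+\lambda)\partial_\lambda$ to these series, keeping the factor $1/d$ fixed. As $v=k$ for paths and $v=k+1$ for spiders, we obtain
\begin{equation}\label{eq:sums}
\sum_\tau wm=\mu(d),\qquad\sum_\tau wmk=a,\qquad\sum_\tau wmv=a+g .
\end{equation}

\subsection{Asymptotic analysis}

\begin{lemma}\label{lem:moments}
Uniformly for $d\leq\log n$, we have $\E\Lambda=n\mu(d)+O(1)$ and $\Var\Lambda=n\sigma^2(d)+O(1)$. If also $d\to\infty$, then $\mu(d)\sim\sigma^2(d)\sim\e^{-d}$ and $\Var(\Lambda-I)=O(nd^2\e^{-2d}+1)$.
\end{lemma}

\begin{proof}
The expected number of occurring patterns of type $\tau$ is
\[
E_\tau=\frac{(n)_v}{\aut(\tau)}\,p^{v-1}(1-p)^{k(n-k)+\binom k2-(v-1)} .
\]
The last exponent is at least $k(n-3)/2$, and $d\e^{-0.49d}<0.8$. So $E_\tau\leq n\,0.8^{v-1}/\aut(\tau)$. Likewise, the expected number of vertex-disjoint occurring pairs of types $\tau,\tau'$ is at most the product of the two bounds. Since $\sum_\tau0.9^{v}/\aut(\tau)<\infty$, types with $v>C\log n$ contribute $o(1)$ to all sums below if $C$ is large. For the other types,
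\[
E_\tau=nm(\tau)\big(1+O((1+d)^2v^2/n)\big).
\]
As $m(\tau)\leq0.8^{v-1}\e^{-d/2}/\aut(\tau)$, the sum of $m(\tau)$ times any fixed polynomial in $d$ and $v$ is bounded uniformly in $d$. The formula for $\E\Lambda$ follows from~\eqref{eq:sums}.

We split $\Lambda^2$ according to whether two patterns share a vertex. Two disjoint patterns prescribe $kk'$ pairs in common, all of them as non-edges. So the expected number of disjoint occurring pairs of types $\tau,\tau'$ is
\[
E_\tau E_{\tau'}\frac{(n)_{v+v'}}{(n)_v(n)_{v'}}(1-p)^{-kk'}
=E_\tau E_{\tau'}\Big(1+\frac{dkk'-vv'}n+O\Big(\frac{(1+d)^2(v+v')^4}{n^2}\Big)\Big).
\]
By~\eqref{eq:sums}, disjoint pairs contribute $(\E\Lambda)^2+n(da^2-(a+g)^2)+O(1)$ to $\E\Lambda^2$.

Two occurring patterns share a vertex exactly when they span the same path component, or are spiders centred at the same branch vertex. Such pairs contribute $1$ to $\Lambda^2$ for each path component, and $((\ell(v)-1)^+)^2$ for each branch vertex $v$. Their total is thus
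\[
\Lambda+\sum_v\Big(((\ell(v)-1)^+)^2-(\ell(v)-1)^+\Big)=\Lambda+2\sum_v\binom{\ell(v)}2-2\sum_v(\ell(v)-1)^+ .
\]
Here $v$ runs over all vertices, since those with $\ell(v)\leq2$ contribute zero. The last two sums are the count of spiders with two legs and the weighted count of all spiders. So the expectation is $n(\mu(d)+\lambda^2-2g)+O(1)$, which gives the formula for $\Var\Lambda$.

For $\Lambda-I$ we omit the one-vertex pattern. This replaces $\mu(d)$ and $a$ by $\mu(d)-\e^{-d}$ and $a-\e^{-d}$ in the formula for $\sigma^2$. As $d\to\infty$, these two quantities, $g$ and $\lambda^2$ are all $O(d^2\e^{-2d})$. The remaining claims follow.
\end{proof}

For a pair $e=xy$, put $\delta_e(G)=\Lambda(G+e)-\Lambda(G-e)$. Then
\begin{equation}\label{eq:lip}
|\delta_e(G)|\leq10 .
\end{equation}
Indeed, adding $e$ changes the number of path components by at most $2$. The legs at branch vertices are pairwise disjoint, and those avoiding $x$ and $y$ survive, so at most two are destroyed. A new one either contains $x$ or $y$, or hangs from one of them that had degree $2$. So at most six are created.

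Let $Q$ be the number of components that are trees on four vertices. Let $\mathcal G$ be the $\sigma$-field generated by their vertex sets and by the rest of the graph. Given $\mathcal G$, each of these components is independently a star (with $\Lambda=2$) with probability $1/4$, and otherwise a path (with $\Lambda=1$). Hence,
\begin{equation}\label{eq:bin}
\text{given $\mathcal G$, the variable $\Lambda$ is a constant plus $\Bin(Q,1/4)$.}
\end{equation}
These components were used in~\cite{MR} to bound the variance from below.

\begin{lemma}\label{lem:clt}
If $d$ stays in a compact subset of $(0,\infty)$, then $\Var\Lambda=\Theta(n)$ and $d_K(\Lambda)+d_W(\Lambda)=O(n^{-1/2})$.
\end{lemma}

\begin{proof}
We have $\E Q\sim\frac23d^3\e^{-4d}n$, so~\eqref{eq:bin} gives $\Var\Lambda\geq\frac3{16}\E Q=\Omega(n)$. The upper bound is in Lemma~\ref{lem:moments}. We apply Lemma~\ref{lem:stein} to the edge indicators. Let $G'$ and $G^A$ be the graphs given by $X'$ and $X^A$. Then $\Delta_e^A=(X_e-X'_e)\delta_e(G^A)$, and $\sum_e\E|\Delta_e|^3=O(n)$ by~\eqref{eq:lip}. It remains to show that $T_A$ and $T_A'$ have variance $O(n)$, uniformly in $A$.

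In any graph, write $x\sim y$ if $x=y$ or if $x$ and $y$ are joined by a path whose interior vertices have degree $2$. Suppose that $e\neq f$ and $\delta_e(G)\neq\delta_e(G-f)$. By~\eqref{eq:patterns}, there is a pattern $\alpha$ such that both $e$ and $f$ meet its closed vertices, and $\alpha$ occurs in a graph that agrees with $G$ outside $\{e,f\}$. Take a shortest path in $\alpha$ from an end of $f$ to an end of $e$. It uses neither $e$ nor $f$, and its interior vertices meet neither. All its interior vertices except possibly the centre are closed, and so have degree $2$ in $G-f$. Hence $x\sim y\sim z$ in $G-f$ for some $x\in f$, $z\in e$ and some vertex $y$. Let $N_f(G)$ be the number of edges $e\neq f$ of $G\cup G'$ with this last property, and define $N_f(G^A)$ likewise.

Setting $X_f=X_f'=0$ changes nothing unless $f\in G\cup G'$. In that case it changes $T_A$ and $T_A'$ by at most $200(1+N_f(G)+N_f(G^A))$. The variables $N_f(G)$ and $N_f(G^A)$ have the same law and do not depend on $(X_f,X_f')$. By the Efron--Stein inequality for the pairs $(X_f,X_f')$, both variances are $O\big(n^2p(1+\E N_f(G)^2)\big)$.

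We finally show that $\E N_f(G)^2=O(1)$. Let $w_i(x)$ be the number of sequences $x\sim x_1\sim\dots\sim x_i$ in $G$, and let $\Gamma(x)=\{z:x\sim y\sim z\text{ for some }y\}$. On the event $f\notin G\cup G'$, which has probability at least $1/2$ and is independent of $N_f(G)$,
\[
N_f(G)\leq\sum_{x\in f}\Big(w_3(x)+\sum_{z\in\Gamma(x)}\deg_{G'}z\Big).
\]
As $G'$ is independent of $G$ and $|\Gamma(x)|\leq w_3(x)$, this gives $\E N_f(G)^2\leq C\,\E w_3(x)^2$. Next,
\[
\sum_xw_3(x)^2=\sum_xw_6(x)\leq\sum_xw_1(x)^6 .
\]
The inequality is H\"older's, applied to the random walk along $\sim$, for which $w_1$ is a stationary measure. By symmetry it suffices to bound $\E w_1(x)^6$. We have $w_1(x)\leq1+L(x)\deg x$, where $L(x)$ is the greatest length of a path from $x$ whose interior vertices have degree $2$. Moreover
\[
\Prob(L(x)\geq r)\leq d^r(1-p)^{(r-1)(n-1)/2-r}\leq C\,0.8^r .
\]
So $L(x)$ and $\deg x$ have bounded moments of all orders, and the proof is complete.
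\end{proof}

\section{The remainder: proof of Theorem~\ref{thm:rem}}\label{sec:rem}

\subsection{Definitions. Unseparated pairs}
A resolving set must meet all but one of the legs at each branch vertex, since otherwise the first vertices of two legs are not separated. It must also meet every path component, except possibly for one isolated vertex. Thus $R\geq-1$.

Let $S$ consist of one end of each path component together with, for each branch vertex that has legs, the leaves of all but one of them. Then $|S|=\Lambda$. Let $D=D(u,v)$ be the set of vertices that separate $u$ and $v$, and put $\rho(z)=\min\{\dist(u,z),\dist(v,z)\}$. By the triangle inequality,
\begin{equation}\label{eq:star}
\text{if $z$ is strictly closer to $u$ than to $v$, so is every vertex of a geodesic from $u$ to $z$.}
\end{equation}
Call a pair $u\neq v$ \emph{bad} if it lies in one component and $S\cap D(u,v)=\emptyset$. Suppose that a set $Z$ meets $D(u,v)$ for every bad pair. Then $S\cup Z$ separates all pairs within components. It therefore meets every component, and so it is resolving. Hence $R\leq|Z|$.

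Fix $j\geq1$. For $x\in W\subseteq[n]$, call $x$ \emph{$W$-bare} if there is no path $x,x_1,\dots,x_i$ with $1\leq i\leq j$ such that $x_1,\dots,x_i\notin W$ and $x_i$ is adjacent to two leaves outside $W$. This event does not depend on the edges inside $W$.

The next lemma attaches a cycle to each bad pair, in such a way that about half of the vertices involved are bare.

\begin{lemma}\label{lem:witness}
For each bad pair $u,v$ there are paths $P_1,P_2,P_3$ in $G$, with union $H$, and a set $M\subseteq V(H)$ with $|M|\leq1$, such that the following hold for $Y=V(P_1\cup P_2)\cap D$.
\begin{enumerate}
\item[(a)] $P_1$ joins $u$ to $v$, and $H$ is connected and contains a cycle.
\item[(b)] $Y$ misses at most two vertices of $P_1\cup P_2$, and $v(H)\leq2|Y|+4$.
\item[(c)] All but at most $3j+3$ vertices $x\in Y$ are $W$-bare for every $W\supseteq M\cup\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
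Let $P_1$ be a geodesic from $u$ to $v$. Let $M$ consist of its middle vertex if its length is even, and be empty otherwise. Then $V(P_1)\setminus D=M$.

If a vertex $z$ is adjacent to two leaves, then $S$ contains one of them, and that leaf lies in $D$ whenever $z$ does. So no vertex of $D$ is adjacent to two leaves. A vertex $x\in Y$ therefore has the property in (c) if every path of length at most $j$ that starts at $x$ and avoids $M$ stays in $D$.

\emph{Case 1: every edge leaving $D$ ends in $M$.} By~\eqref{eq:star}, $G[D\cup M]$ is connected. Suppose that it is a tree. If $M=\emptyset$, it is a tree component, and so it meets $S$, a contradiction. If $M=\{m\}$, then $u$ and $v$ lie in two different components of $G-m$. Both are trees contained in $D$ and joined to $m$ by one edge. If one of them contains a branch vertex, then its branch vertex farthest from $m$ has two legs inside it, so it meets $S$. Otherwise both are legs at $m$, and one of their leaves is in $S$. Again we have a contradiction.

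So $G[D\cup M]$ contains a cycle. Inside this graph, let $P_2$ follow a shortest path from $P_1$ to the cycle and then run through all vertices of the cycle. Let $P_3$ be the remaining edge of the cycle. Then (a) and (b) hold, and (c) holds with no exceptions.

\emph{Case 2: some $y\notin D\cup M$ has a neighbour $z\in D$.} Choose $y$ with $t=\rho(y)$ minimal, and assume that $z$ is closer to $u$. Let $P_2$ be a geodesic from $u$ to $z$ followed by the edge $zy$. Let $P_3$ be a geodesic from $v$ to $y$. Then $e(P_2)\geq t=e(P_3)$. By~\eqref{eq:star}, all vertices of $P_2$ other than $y$ are strictly closer to $u$. This gives (b).

If $H$ were a tree, the three paths would have a common vertex $w$. As $P_1$ is a geodesic, we would have $\dist(u,w)-\dist(v,w)=e(P_2)-e(P_3)\geq0$. This forces $w=y$, and then $y\in V(P_1)\setminus D=M$, which is false. So (a) holds.

Finally, $e(P_1)\leq2t$ and $\dist(u,z)<\dist(v,z)\leq t+1$. So on $Y$ the function $\rho$ is at most $t$, and it takes each value at most three times. All but $3j+3$ vertices $x\in Y$ thus have $\rho(x)<t-j$. By the minimality of $t$, a path of length at most $j$ from such an $x$ that avoids $M$ cannot leave $D$.
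\end{proof}

We fix one such triple for each bad pair and call it the \emph{witness} of the pair. Since $P_1$ determines the pair, different pairs have different witnesses. On a forest there are no bad pairs, so $R\in\{-1,0\}$.

\subsection{Bounded average degree}
By compactness, it is enough to prove part (i) when $d\to c\in(0,\infty)$.

\begin{lemma}\label{lem:bare}
There are $j\geq1$ and $\theta<\min\{1,c^{-2}\}$ such that, for large $n$ and all $X\subseteq W\subseteq[n]$ with $|W|\leq\log^2n$, the probability that all vertices of $X$ are $W$-bare is at most $\theta^{|X|}$.
\end{lemma}

\begin{proof}
In a Galton--Watson tree with Poisson$(c)$ offspring, call a non-root vertex \emph{special} if it has two childless children. Let $\pi<1$ be the probability that there is no special vertex. Given the process up to a nonempty generation, the next three generations exhibit a special vertex with probability bounded away from zero. So an infinite tree almost surely has one, and $\pi$ is at most the extinction probability $q$. For $c>1$ we have $c-1/c>2\log c$, that is, $\e^{-c(1-c^{-2})}<c^{-2}$. As $q$ is the least fixed point of $s\mapsto\e^{-c(1-s)}$, it follows that $q<c^{-2}$.

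We may thus choose $\theta$ with $\pi<\theta<\min\{1,c^{-2}\}$. We then choose $j$ and $b$ so that, with probability greater than $1-\theta$, generations $0,\dots,j+2$ have at most $b$ vertices in total and generations $1,\dots,j$ contain a special vertex.

Treat the vertices $x\in X$ in successive rounds. A vertex is \emph{old} if it lies in $W$ or was reached in an earlier round. In the round of $x$ we run a breadth-first search from $x$, testing one pair at a time. At $x$ we test only the pairs with vertices that are not old. At each other vertex of depth at most $j+1$ we test all untested pairs. We abort the round when more than $b$ vertices have been reached, or when we find an edge to an old or already reached vertex.

There are always $O(\log^2n)$ old vertices. At the start of a round, no edge at a non-old vertex has been found, and all pairs within the set formed by $x$ and the non-old vertices are untested. So, uniformly in the past, the probability that the round is completed and yields a given rooted tree with at most $b$ vertices tends to the Galton--Watson probability of that tree. With conditional probability at least $1-\theta$, the round is thus completed and finds a special vertex at depth at most $j$. Its two childless children are leaves of $G$, so $x$ is not $W$-bare.
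\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rem}(i)]
Take $j$ and $\theta$ from Lemma~\ref{lem:bare}, and let $L=\lceil C\log n\rceil$. Let $\mathcal E$ be the event that there is no path $P$ on $L$ vertices and no set $M$ with $|M|\leq1$ such that all vertices of $P$ are $(V(P)\cup M)$-bare. Since $c\theta<1$, for large $C$ we have
\[
\Prob(\mathcal E^c)\leq(n+1)\,n\,d^{L-1}\theta^L\leq n^{-2}.
\]
So $\mathcal E^c$ contributes $O(1)$ to $\E R^2$. On $\mathcal E$, parts (b) and (c) of Lemma~\ref{lem:witness} show that the paths $P_1$ and $P_2$ of any witness have at most $(3j+6)L$ vertices each. Hence all witnesses have $O(\log n)$ vertices.

Take a maximal family of witnesses whose sets $Y_1,Y_2,\dots$ are pairwise disjoint. The set $Y\subseteq D(u,v)$ of any bad pair meets some $Y_i$, so $R\leq\sum_i|Y_i|$. We expand the square of this sum. Each term comes from $r\in\{1,2\}$ distinct witnesses of the family. Let $U$ be their union, let $h=v(U)$, and let $X$ be the set of vertices in their sets $Y_i$ that are not exceptions in (c). The term is at most $h^2$. By disjointness and (b),
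\[
|X|\geq h/2-r(3j+5).
\]
Given the $3r$ paths, $X$ arises from the union of the paths $P_1,P_2$ by deleting at most $r(3j+5)$ vertices. So there are at most $(h+1)^{r(3j+5)}$ choices for it. All vertices of $X$ are $V(U)$-bare, and this event is independent of the event $U\subseteq G$. Lemmas~\ref{lem:count} and~\ref{lem:bare} now give
\[
\E\Big[\Big(\sum_i|Y_i|\Big)^2\mathbf 1_{\mathcal E}\Big]\leq C\sum_{h\geq1}(2h)^{C}d^h\theta^{h/2}=O(1),
\]
because $c\sqrt\theta<1$. Together with $R\geq-1$, this proves the claim.
\end{proof}

\subsection{Growing average degree}
From now on we also add randomly chosen vertices to the resolving set, as in~\cite{BMP}. For fixed $u\neq v$ let
\[
N_t=\{z:\rho(z)=t\},\qquad A_t=N_t\cap D,\qquad B_t=N_0\cup\dots\cup N_t .
\]
Let $\mathcal F_t$ be generated by the breadth-first search from $\{u,v\}$ that reveals all pairs meeting $B_{t-1}$. It determines $N_i$ and $A_i$ for $i\leq t$.

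If $z\notin B_t$ has exactly one neighbour in $N_t$, and this neighbour is in $A_t$, then $z\in A_{t+1}$. Indeed, if $z$ were at distance $t+1$ from both $u$ and $v$, its only neighbour in $N_t$ would be at distance $t$ from both. Hence, given $\mathcal F_t$, we have the stochastic bounds
\begin{equation}\label{eq:dom}
|N_{t+1}|\preceq\Bin(n|N_t|,p),\qquad|A_{t+1}|\succeq\Bin\big(n-|B_t|,\;p|A_t|(1-p)^{|N_t|}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rem}(ii)]
By~\eqref{eq:dom}, $\E[\e^{|N_{t+1}|}\mid\mathcal F_t]\leq\e^{2d|N_t|}$. When $|B_t|\leq n/(4d)$, the second binomial in~\eqref{eq:dom} has mean at least $\frac9{16}d|A_t|$, so $\E[\e^{-|A_{t+1}|}\mid\mathcal F_t]\leq\e^{-d|A_t|/3}$. Put $Z_t=|A_0|+\dots+|A_t|$. Then $\exp(|B_t|-2-2d|B_{t-1}|)$ is a supermartingale, and so is $\exp(dZ_{t-1}/3-Z_t)$ when stopped at the first $t$ with $|B_t|>n/(4d)$. Both start at a value of at most $1$. By the maximal inequality, with probability at least $1-2n^{-3}$ we have
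\[
|B_{t+1}|\leq2d|B_t|+3\log n+2\ \text{ for all }t,\qquad Z_{t+1}\geq\frac d3Z_t-3\log n\ \text{ whenever }|B_t|\leq\frac n{4d}.
\]
So a.a.s.\ these inequalities hold for all pairs $u,v$.

The first one gives $|B_t|\leq4(3d)^t\log n$. Hence $|B_t|\leq n/(4d)$ up to some deterministic time $t^*=(1+o(1))\log n/\log d$. Let $k=\lceil36\log n/d\rceil$, so that $k=o(t^*)$. By~\eqref{eq:star}, $A_t=\emptyset$ implies $A_{t+1}=\emptyset$. So if $|D|>k$, then $Z_k\geq k$. The second inequality then gives $Z_{t+1}\geq dZ_t/4$ for $k\leq t\leq t^*$, whence
\[
|D|\geq(d/4)^{t^*-k}=n^{1-o(1)} .
\]
By a union bound, some set of $n^{o(1)}$ randomly chosen vertices separates all pairs with $|D|>k$.

A bad pair with $|D|\leq k$ has a witness with at most $2k+4$ vertices. By Lemma~\ref{lem:count}, the expected number of these is at most $\sum_{h\leq2k+4}(2h)^Cd^h=n^{o(1)}$. So a.a.s.\ there are $n^{o(1)}$ such pairs, and we add one vertex of each.
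\end{proof}

\subsection{Near the connectivity threshold}
In this subsection $0.9\log n\leq d\leq\log n+K\log\log n$, and constants may depend on $K$. Call a vertex \emph{light} if its degree is at most $d/100$, and \emph{heavy} otherwise. A.a.s.\ the following hold.
\begin{enumerate}
\item[(G1)] All degrees are at most $10d$.
\item[(G2)] No set of at most $11$ vertices spans more edges than it has vertices. In particular, two vertices have at most two common neighbours.
\item[(G3)] Any two light vertices are at distance more than $4$.
\item[(G4)] Any two disjoint sets of size at least $2n/\sqrt d$ are joined by an edge.
\end{enumerate}
Indeed, by the Chernoff bounds and the first moment method, the failure probabilities are at most $n\e^{-13d}$, $O(d^{12}/n)$, $O(nd^4\e^{-1.88d})$ and $3^n\e^{-4n}$ respectively. By (G3), all path components are isolated vertices and no branch vertex has two legs. So $\Lambda=I$.

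\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rem}(iii)]
We use the entropy method of~\cite{DHM}. Let $\mathcal C$ be the largest component, so that $R\geq\beta(\mathcal C)-1$. Let $y$ be a uniformly random vertex of $\mathcal C$. For $z\in\mathcal C$, let $r$ be the least radius for which the ball around $z$ has at least $2n/\sqrt d$ vertices. By (G4), fewer than $2n/\sqrt d$ vertices are at distance more than $r+1$ from $z$. So $\dist(y,z)\in\{r,r+1\}$ except with probability at most $8/\sqrt d$. As $\mathcal C$ has diameter at most $\log n$, the entropy of $\dist(y,z)$ is at most
\[
\log3+\frac8{\sqrt d}\log(1+\log n)=\log3+o(1).
\]
The distances from $y$ to a resolving set determine $y$, which has entropy at least $\log(n/2)$. By subadditivity of entropy, $\beta(\mathcal C)\geq0.9\log n$.
\end{proof}

For the upper bound we sort the pairs by degree. A pair of non-isolated vertices has \emph{scale} $s\in\{1,2,4,\dots\}$ if $s\leq\max\{\deg u,\deg v\}<2s$. By (G1) we may assume that $s\leq10d$.

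\begin{lemma}\label{lem:tune}
There are a constant $\gamma'>0$ and integers $k(s)$ such that a.a.s.\ the following holds for each scale $s$. There are vertices of degree $k(s)$, and every pair of scale $s$ is separated by at least a fraction $\gamma'$ of them.
\end{lemma}

\begin{proof}
Put $m_t=sd^{t-1}$, $\eta=10^{-4}$, $k_0=\lceil K\rceil+4$ and $\pi_k=\e^{-d}d^k/k!$. Let $t(s)$ be the largest $t$ with $k_0m_t\leq\eta n$, and let $k=k(s)=\min\{\lfloor d\rfloor,\lfloor\eta n/m_{t(s)}\rfloor\}$. Then
\begin{equation}\label{eq:k}
k_0\leq k\leq d,\qquad\frac{\eta n}{2k_0}\leq km_{t(s)}\leq\eta n,\qquad n\pi_k\geq n\pi_{k_0}=\Omega(\log^4n).
\end{equation}
The first two factorial moments of the number of vertices of degree $k$ are $n\pi_k$ and $(n\pi_k)^2$, up to factors $1+O(d^2/n)$. By Chebyshev's inequality, a.a.s.\ this number is at most $2n\pi_k$ for all scales. It remains to find $\Omega(n\pi_k)$ separating vertices of degree $k$ for each pair.

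\emph{The first two steps.} We claim that under (G1)--(G3) every pair of scale $s$ satisfies
\begin{equation}\label{eq:start}
|A_2|\geq m_2/500,\qquad|B_2|\leq50m_2 .
\end{equation}
The second bound follows from (G1). For the first, let $\deg u\geq\deg v$. Call a neighbour $w$ of $u$ \emph{good} if it is heavy and no path of length at most $4$ from $u$ to $v$ starts with $uw$. If $u$ is light, so is $v$, and all neighbours of $u$ are good by (G3). If $u$ is heavy, it has at most one light neighbour by (G3), and at most two neighbours that start such a path by (G2). In both cases $u$ has at least $s/2$ good neighbours. Each has at least $d/100-3$ neighbours at distance $2$ from $u$. These are at distance at least $3$ from $v$, so they lie in $A_2$. Each of them is counted at most twice, which proves~\eqref{eq:start}.

\emph{Growth.} Fix $u,v$ and condition on an outcome of $\mathcal F_2$ in which the pair has scale $s$ and satisfies~\eqref{eq:start}. We claim that, with probability $1-o(n^{-2})$, for $2\leq t\leq t(s)$,
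\begin{equation}\label{eq:grow}
|A_t|\geq m_t/1000,\qquad|N_t|\leq100m_t,\qquad|B_t|\leq200m_t .
\end{equation}
Suppose that this holds up to some $t<t(s)$, and let $\varepsilon_t=m_{t+1}^{-1/8}$. By~\eqref{eq:dom} and the Chernoff bounds,
\[
|N_{t+1}|\leq(1+\varepsilon_t)d|N_t|,\qquad|A_{t+1}|\geq(1-\varepsilon_t-300m_{t+1}/n)\,d|A_t| ,
\]
except with probability $\exp(-\Omega(m_{t+1}^{3/4}))\leq\exp(-\Omega(d^{3/2}))$. Over $2\leq t<t(s)$ we have $\sum\varepsilon_t=o(1)$ and $\sum300m_{t+1}/n\leq600\eta$. So the accumulated error factors stay in $[1/2,2]$, and~\eqref{eq:grow} follows by induction.

\emph{The last step.} Let $t=t(s)$, and condition on an outcome of $\mathcal F_t$ satisfying~\eqref{eq:grow}. Let $U=[n]\setminus B_t$. By~\eqref{eq:k}, $|B_t|\leq n/(50k)$. Choose disjoint blocks in $U$, each of size $b=\lfloor n/(10d)\rfloor$, that cover at least $n/2$ vertices.

Consider one block $J$ and reveal the edges inside it. Their expected number is at most $b/20$. So, except with probability $\e^{-\Omega(b)}$, at least $b/2$ vertices $z\in J$ have no neighbour in $J$. Say that such a $z$ \emph{succeeds} if it has exactly one neighbour in $N_t$, this neighbour is in $A_t$, and $z$ has exactly $k-1$ neighbours in $U\setminus J$. Then $z$ has degree $k$ and lies in $A_{t+1}\subseteq D$. These events are independent for different $z\in J$. Since $|U|-b-k\geq n(1-\frac1{5k})$, each has probability at least
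\[
|A_t|\binom{|U|-b}{k-1}p^k(1-p)^n\geq\frac{k|A_t|}{2n}\,\pi_k\geq\gamma\pi_k,\qquad\gamma=\frac{\eta}{4000k_0}.
\]
By~\eqref{eq:k}, $b\pi_k=\Omega(\log^3n)$. So, except with probability $\exp(-\Omega(\log^3n))$, every block has at least $\gamma\pi_kb/4$ successes. The pair is then separated by at least $\gamma n\pi_k/8$ vertices of degree $k$. A union bound over the pairs proves the lemma, with $\gamma'=\gamma/16$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rem}(iii)]
Let $n_s$ be the number of vertices of degree less than $2s$. With $\xi=s/(10d)\leq1$,
\[
\E n_s\leq n\,\xi^{-2s}(1-p+p\xi)^{n-1}\leq2\e^{x}(20d/s)^{2s}.
\]
There are $O(\log d)$ scales, so by Markov's inequality a.a.s.\ $n_s\leq d\,\e^x(20d/s)^{2s}$ for all of them.

There are at most $n_s^2$ pairs of scale $s$. By Lemma~\ref{lem:tune} and a union bound, all of them are separated by some $O(\log(n_s+2))$ randomly chosen vertices of degree $k(s)$. These vertices, over all scales, form a resolving set together with the isolated vertices. Summing over the powers of two $s\leq10d$,
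\[
R\leq C\sum_s\big(\log d+x^++s\log(20d/s)\big)=O(\log^2d+x^+\log d+d).\qedhere
\]
\end{proof}

\section{The limit laws: proofs of Theorems~\ref{thm:fixed} and~\ref{thm:range}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Lemmas~\ref{lem:moments} and~\ref{lem:clt} show that $\sigma^2(c)>0$. By Theorem~\ref{thm:rem}(i), the means of $\beta$ and $\Lambda$ differ by $O(1)$, and so do their standard deviations. This gives the formulas for $\E\beta$ and $\Var\beta$. It also shows that the standardized versions of $\beta$ and $\Lambda$ are at distance $O(n^{-1/2})$ in $L^2$. So $d_W(\beta)=O(n^{-1/2})$ by Lemma~\ref{lem:clt}.

For $d_K$ we use~\eqref{eq:bin}. The metric dimension equals $(I-1)^+$ plus the sum of the metric dimensions of the components with at least two vertices. Since $\beta=\Lambda$ on those that are trees, $R$ is $\mathcal G$-measurable. By~\eqref{eq:ES}, $\Var Q=O(n)$, and Chebyshev's inequality gives $\E[(Q+1)^{-1}]=O(1/n)$. The point probabilities of $\Bin(Q,1/4)$ are at most $C(Q+1)^{-1/2}$. Hence, for every $z$,
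\[
|\Prob(\beta\leq z)-\Prob(\Lambda\leq z)|\leq C\,\E\big[|R|(Q+1)^{-1/2}\big]=O(n^{-1/2})
\]
by the Cauchy--Schwarz inequality. Changing the mean and the standard deviation of a normal law with variance $\Theta(n)$ by $O(1)$ changes its distribution function by $O(n^{-1/2})$. So Lemma~\ref{lem:clt} yields $d_K(\beta)=O(n^{-1/2})$.

Finally, consecutive point probabilities of $\Bin(Q,1/4)$ differ by at most $C/(Q+1)$. Thus $\Prob(\beta=k+1)-\Prob(\beta=k)=O(1/n)$, and also $\varphi_n'=O(1/n)$. For every integer $r\geq1$ we obtain
\[
r\,\Prob(\beta=k)=\Prob(k\leq\beta<k+r)+O(r^2/n)=r\varphi_n(k)+O(r^2/n+n^{-1/2}).
\]
Taking $r=\lceil n^{1/4}\rceil$ gives the local estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Passing to subsequences, it suffices to treat four cases.

\emph{Case 1: $d\to0$.} Here $\mu(d)\to1$, and a.a.s.\ $n\geq\beta\geq I-1=(1-o(1))n$. This gives (i) and (ii). For (iii), note that $\delta_e=-1$ when both ends of $e$ are isolated in $G-e$, which fails with probability at most $2d$. By~\eqref{eq:ES} and~\eqref{eq:lip}, $\Var(\Lambda+e(G))=O(nd^2)$. On the other hand, $e(G)$ is binomial with variance $(1+o(1))nd/2\to\infty$. So $\Lambda$ is asymptotically normal and its variance tends to infinity. A.a.s.\ $G$ is a forest, so $|R|\leq1$, and Lemma~\ref{lem:moments} supplies the normalization.

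\emph{Case 2: $d\to c\in(0,\infty)$.} All claims follow from Theorem~\ref{thm:fixed}, as $\mu(d)\geq\e^{-d}$.

\emph{Case 3: $d\to\infty$ and $d\leq0.9\log n$.} By Lemma~\ref{lem:moments}, $\E\Lambda\sim\Var\Lambda\sim n\e^{-d}\geq n^{0.1}$ and $\Var(\Lambda-I)=o(\Var\Lambda)$. As $I$ is asymptotically normal, so is $\Lambda$. By Theorem~\ref{thm:rem}(ii), a.a.s.\ $R=o(\sqrt{\Var\Lambda})$, and all claims follow.

\emph{Case 4: $d\geq0.9\log n$.} We have $n\e^{-d}=\e^x$ and $n\mu(d)\sim\E I\sim\e^x$. Also $\Var I\leq\E I+(\E I)^2p/(1-p)$, so a.a.s.\ $I=\e^x+o(\e^x+\log n)$. Since $x^+\log\log n=o(\e^x+\log n)$, Theorem~\ref{thm:rem}(iii) shows that a.a.s.
\[
\beta=(1+o(1))\,\e^x+\Theta(\log n).
\]
This gives (i) and both directions of (ii). Under the hypothesis of (iii), $\Lambda$ is asymptotically normal with variance $(1+o(1))\e^x$, as in Case 3. Moreover $\log n+x\log\log n=o(\e^{x/2})$, so $R$ is negligible by Theorem~\ref{thm:rem}(iii).
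\end{proof}

\begin{remark}\label{rem:open}\upshape
The condition $n^2p\to\infty$ in Theorem~\ref{thm:range}(iii) is necessary, since otherwise $G$ is empty with probability bounded away from zero along a subsequence. At the other end, $\Lambda$ is asymptotically normal whenever $n\e^{-d}\to\infty$, and one may expect the same of $\beta$ with a suitable centring. The centring $n\mu(d)$ cannot serve throughout. When $n\e^{-d}=o(\log^2n)$, the remainder $R\geq\frac12\log n$ is much larger than the fluctuations of $\Lambda$. A limit law in this last window, of width $2\log\log n$ in $d$, would require control of the fluctuations of the metric dimension of the giant component. We have determined only its order there, which is $\log n$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BKR} A.~D. Barbour, M. Karo\'nski and A. Ruci\'nski, A central limit theorem for decomposable random variables with applications to random graphs, \emph{J. Combin. Theory Ser. B} 47 (1989), 125--145.
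\bibitem{BMP} B. Bollob\'as, D. Mitsche and P. Pra{\l}at, Metric dimension for random graphs, \emph{Electron. J. Combin.} 20(4) (2013), P1.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{BDPP} N. Bousquet, Q. Deschamps, A. Parreau and I.~M. Pelayo, Metric dimension on sparse graphs and its applications to zero forcing sets, arXiv:2111.07845.
\bibitem{Cha} S. Chatterjee, A new method of normal approximation, \emph{Ann. Probab.} 36 (2008), 1584--1610.
\bibitem{CGS} L.~H.~Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.
\bibitem{CL} F. Chung and L. Lu, The diameter of sparse random graphs, \emph{Adv. in Appl. Math.} 26 (2001), 257--279.
\bibitem{DHM} J. D\'{\i}az, H. Hartle and C. Moore, The metric dimension of sparse random graphs, \emph{Electron. J. Combin.} 33(1) (2026), P1.59.
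\bibitem{HM} F. Harary and R.~A. Melter, On the metric dimension of a graph, \emph{Ars Combin.} 2 (1976), 191--195.
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{KO} J. Komj\'athy and G. \'Odor, The metric dimension of critical Galton--Watson trees and linear preferential attachment trees, arXiv:2002.08503.
\bibitem{LP} R. Lachi\`eze-Rey and G. Peccati, New Berry--Esseen bounds for functionals of binomial point processes, \emph{Ann. Appl. Probab.} 27 (2017), 1992--2031.
\bibitem{MR} D. Mitsche and J. Ru\'e, On the limiting distribution of the metric dimension for random forests, \emph{European J. Combin.} 49 (2015), 68--89; arXiv:1309.2000.
\bibitem{OT} G. \'Odor and P. Thiran, Sequential metric dimension for random graphs, \emph{J. Appl. Probab.} 58 (2021); arXiv:1910.10116.
\bibitem{SZ} Q.-M. Shao and Z.-S. Zhang, Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs, \emph{Ann. Probab.} 47 (2019), 61--108.
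\bibitem{Sla} P.~J. Slater, Leaves of trees, \emph{Congr. Numer.} 14 (1975), 549--559.
\end{thebibliography}

\end{document}
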